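\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\eF}{\epsilon_{\rm F}}
\newcommand{\kF}{k_{\rm F}}

\begin{document}

\title{Critical Theory of the Coherence-Incoherence Transition in Coupled Luttinger Liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how an array of spin-1/2 Luttinger liquids with a large coordination number loses its stability to interchain hopping. The return of electrons to their own chain is included, and the calculation is controlled by the proximity of the anomalous exponent $\theta$ to one. The outcome depends sharply on the ratio of the spin and charge velocities. For $v_s/v_c>3-2\sqrt2$ there is a continuous transition at a critical hopping $t_c$. The coherence scale vanishes there as $\exp[-{\rm const}/(t_\perp-t_c)^{\nu}]$ with $\nu\approx0.536$, and the velocity ratio tends to the universal value $3+2\sqrt2$. For $v_s/v_c<3-2\sqrt2$ this transition is preempted by a collapse of the spin velocity.
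\end{abstract}

\maketitle

PACS numbers: 71.10.Pm, 71.10.Hf, 71.27.+a
\medskip

Quasi-one-dimensional conductors such as the Bechgaard salts resemble Luttinger liquids at high energies and Fermi liquids at low ones. Optical data point to a strong repulsion, $K_c\approx0.23$ \cite{schwartz}, so that the anomalous exponent $\theta=(K_c+K_c^{-1}-2)/4$ is not small. Such interactions may confine electrons to the chains \cite{clarke}. One would therefore like to know where the boundary between confined and coherent motion lies, and what happens on it.

The standard answer is based on the approximation \cite{wen,boies}
\begin{equation}
G(\omega,q,{\bf k})=[G_0^{-1}(\omega,q)-t_\perp({\bf k})]^{-1},\label{rpa}
\end{equation}
where $G_0$ belongs to an isolated chain. For weak hopping it gives a Fermi surface when $\theta<1$. Tsvelik \cite{tsvelik} used it to calculate the quasiparticle residue at $v_s\ll v_c$, and took $\theta>1$ as a sufficient condition for stability at large coordination number $D$. However, Eq.~(\ref{rpa}) omits the effect of hopping on the chain itself, and at fixed transverse bandwidth this feedback survives at $D=\infty$ \cite{arrigoni,ggs}. Arrigoni \cite{arrigoni} summed its leading logarithms for small $\theta$ and $v_s=v_c$. Biermann {\it et al.} \cite{biermann} solved the $D=\infty$ equations numerically for Hubbard chains, where $\theta\le1/8$. For metallic chains both found a Fermi liquid, but both worked far from $\theta=1$. A confinement transition has also been obtained for spinless fermions from a truncated functional renormalization group (RG) \cite{ledowski}.

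In this letter we derive and solve the RG equations of the $D=\infty$ problem near $\theta=1$, for an arbitrary ratio $r=v_s/v_c$. The small parameters are $\theta-1$ and $(t_\perp/\eF)^2$, where $\eF=v_c\kF$. The main result is Eq.~(\ref{rg}) and the three regimes listed after it. We eliminate small dipoles in the manner of Kosterlitz \cite{kost}; a similar RG is known for a Luttinger liquid coupled to a prescribed bath \cite{caz}. In our problem the bath is self-consistent and the perturbation has a conformal spin \cite{yak}, so that $\theta$ is first renormalized at order $t_\perp^4$.

We take $D+1$ chains, each pair being connected by a hopping integral $t_\perp e^{\ri\chi_{ij}}/\sqrt D$ with a random phase which is constant along the chains. This fully frustrated lattice is the usual device for keeping ordered phases away \cite{rmp}, and we consider the state without broken symmetry. At $D\to\infty$ one chain is described by the action \cite{ggs,rmp}
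\begin{equation}
S=S_{LL}-t_\perp^2\sum_{j=R,L}\sum_{\sigma=\pm1}\int\rd^2x\,\rd^2x'\;
\bar\psi_{j\sigma}({\bf x})\,g_j({\bf x}-{\bf x}')\,\psi_{j\sigma}({\bf x}'),
\qquad g_j=\langle\psi_{j\sigma}\bar\psi_{j\sigma}\rangle_S .\label{action}
\end{equation}
Here ${\bf x}=(\tau,x)$, and $S_{LL}$ is the SU(2)-symmetric Luttinger liquid without backscattering or umklapp terms.

It is convenient to use the variables
\[
z=v_c\tau-\ri x,\qquad \rho=\frac{1-r}{1+r},\qquad \zeta=z-\rho\bar z=(1+\rho)(v_s\tau-\ri x).
\]
The bosonized electrons are
\[
\psi_{R\sigma}\propto e^{\ri(a\phi+b\bar\phi+\sigma\phi_s/\sqrt2)},\qquad
\psi_{L\sigma}\propto e^{\ri(b\phi+a\bar\phi+\sigma\bar\phi_s/\sqrt2)},\qquad
a^2=\frac{1+\theta}2,\quad b^2=\frac\theta2 ,
\]
where the independent chiral fields $\phi,\bar\phi,\phi_s,\bar\phi_s$ have the propagators $-\ln z$, $-\ln\bar z$, $-\ln\zeta$, $-\ln\bar\zeta$. For an isolated chain
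\begin{equation}
g_R=\frac{|\kF z|^{-\theta}}{2\pi\sqrt{(v_s\tau-\ri x)\,z}},\qquad g_L=\bar g_R .\label{g0}
\end{equation}

The expansion of Eq.~(\ref{action}) in $t_\perp^2$ is a gas of dipoles $\bar\psi\psi$. The weight of a dipole contains $g$ twice, once from the kernel and once from normal ordering. With lengths in units of $1/\kF$ and the measure $\rd^2z=v_c\,\rd\tau\,\rd x$ for each end, the weights are
\begin{equation}
W_R(z)=\frac{y}{\zeta z|z|^{2\theta}}=\frac{y}{|z|^{2+2\theta}}\sum_{n\ge1}\rho^{n-1}\Big(\frac{\bar z}{z}\Big)^n,
\qquad W_L=\bar W_R,\qquad
Y\equiv4\pi^2y=(1+\rho)\frac{t_\perp^2}{\eF^2}.\label{weight}
\end{equation}
All separations are cut off on the circle $|z|=1$. We increase this radius to $e^l$, and count $\mu=\theta-1$ and $Y$ as quantities of the same order.

The action conserves the charge and spin of the right and left movers separately, and is particle-hole symmetric. Apart from a constant and total derivatives, the only local operators of dimension at most two which can be generated are therefore $T_c=-\frac12(\partial\phi)^2$, $T_s=-\frac12(\partial_\zeta\phi_s)^2$, their conjugates, and $\partial\phi\bar\partial\bar\phi$. As for nonlocal terms, a small cluster at the end of a long $g$ line renormalizes $\psi$. Since $g\sim|z|^{-2}$, a cluster attached to several long lines is irrelevant. The one exception is a constant inserted in a line, and this vanishes because $g$ is odd.

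Equation (\ref{weight}) implies a selection rule. Rotate a cluster of $R$ dipoles rigidly, $z\to e^{\ri\vartheta}z$. Each dipole supplies a factor $e^{-2\ri\vartheta}$. Each power of $\rho$ in the expansion of the spin correlators, which converges for $|\rho|<1$, supplies another such factor. These phases cannot cancel. Hence clusters made only of $R$ dipoles, or only of $L$ dipoles, renormalize neither the normalization of $\psi$ nor the scalar operator $\partial\phi\bar\partial\bar\phi$. In particular, for any $\theta$ there is no term of order $Y$ in $\rd\theta/\rd l$. All remaining coefficients may be evaluated at $\theta=1$.

At first order only the velocities are affected directly. The gradient expansion of a small $R$ dipole contains
\[
a^2z^2T_c+b^2\bar z^2\bar T_c+\tfrac12\zeta^2T_s-ab|z|^2\partial\phi\bar\partial\bar\phi ,
\]
together with terms odd in $z$ or $\sigma$. The angular averages of $z^2W_R$ and $\zeta^2W_R$ both equal $y/|z|^2$, and the other two averages vanish. Summing over spins and chiralities, we get
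\[
-\delta S=\frac{Y\rd l}{\pi}\int\rd^2z\,\big[T_c+\bar T_c+\tfrac12(T_s+\bar T_s)\big].
\]
We now insert this in a correlation function and use the conformal Ward identity. The double poles have zero angular average. For the simple poles, the integrals over a large disc of $1/(z'-z)$ and of $1/[\zeta(z')-\zeta(z)]$ both equal $-\pi\bar z$. The whole effect is thus the substitution
\begin{equation}
z\to\tilde z=z-Y\rd l\,\bar z,\qquad
\zeta\to\zeta-\tfrac12Y\rd l\,\bar z=(1-\rho Y\rd l)(\tilde z-\tilde\rho\,\bar{\tilde z}),\qquad
\tilde\rho=\rho+(\rho^2-\tfrac12)Y\rd l .\label{shift}
\end{equation}
By self-consistency it acts on both factors of $g$ in $W$, and its Jacobian is $1+O(\rd l^2)$. So $W$ keeps its form, with $Y$ multiplied by $1+\rho Y\rd l$ and $v_c$ by $1-2Y\rd l$. Restoring the cutoff multiplies $Y$ by a further factor $1-2\mu\,\rd l$.

To find the flow of $\theta$ we need the coefficient $\kappa$ in $\delta S=\kappa\int\rd^2z\,\partial\phi\bar\partial\bar\phi$. Near an electron operator $\partial\phi\bar\partial\bar\phi\to-ab/|z|^2$. The dimension $(1+\theta)/2$ is therefore lowered by $2\pi ab\kappa$, so that
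\begin{equation}
\delta\theta=-4\pi\beta\kappa,\qquad \beta\equiv ab=1/\sqrt2 .\label{dtheta}
\end{equation}
We remove the dipoles with $1<|z|<e^l$, where $1\ll l\ll1/Y$, and collect the terms of order $y^2l$. There are two contributions.

The first arises because the selection rule requires a cutoff which is circular in the renormalized coordinate $\tilde z$. By Eq.~(\ref{shift}) we must also remove the dipoles in a strip of signed width $\delta\ln|z|=Yl\cos2\vartheta$. The harmonic $n=1$ of each of the four species contributes, and
\begin{equation}
\kappa_1=4\beta y\int_0^{2\pi}\rd\vartheta\;e^{-2\ri\vartheta}\,Yl\cos2\vartheta=8\pi y^2l\cdot2\pi^2\beta .\label{k1}
\end{equation}

The second comes from pairs of dipoles, which by the selection rule must have opposite chiralities. Let the $R$ dipole have its ends at $w\pm p/2$ and the $L$ dipole at $\pm q/2$. They interact only through the charge fields, by the factor
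\[
U=|u|^{2\beta},\qquad u=\frac{4w^2-(p-q)^2}{4w^2-(p+q)^2}.
\]
Their connected weight is $W_R(p)W_L(q)(U-1)$, and it multiplies $-\partial\phi\bar\partial\bar\phi$ with the coefficient $(ap+bq)(b\bar p+a\bar q)$. Self-consistency adds two terms in which one dipole corrects the kernel $g$ of the other. They have the same weight, and their coefficients are $\beta|p|^2$ and $\beta|q|^2$. A rigid rotation selects equal harmonics of $W_R$ and $W_L$. Putting $q=sp$, $a^2=2\beta^2$, $b^2=1/2$ and summing over both spins, we obtain
\begin{equation}
\kappa_2=8\pi y^2l\sum_{n\ge1}C_n\rho^{2n-2},\qquad
C_n=\int\frac{\rd^2s}{|s|^4}\Big(\frac s{\bar s}\Big)^n\Omega(s)\Big[2\beta(1+|s|^2)+2\beta^2\bar s+\frac s2\Big].\label{Cn}
\end{equation}
Here $\Omega(s)=\int\rd^2w\,(U-1)$ at $p=1$. As dictated by the cutoff, angular integrations are always done first.

These integrals can be evaluated exactly. With $\lambda=\ln|u|$ we write $U-1=2\beta\lambda+2\beta^2\lambda^2+V(\lambda)$, and accordingly $\Omega=\Omega_1+\Omega_2+\Omega_V$. The first two terms follow from $\nabla^2\ln|w|^2=4\pi\delta^2(w)$:
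\[
\Omega_1=-\pi\beta(s+\bar s),\qquad
\Omega_2=\pi\beta^2\big[|1+s|^2\ln|1+s|^2+|1-s|^2\ln|1-s|^2-2|s|^2\ln|s|^2\big].
\]
For $|s|<1$ the coefficient of $(\bar s/s)^n$ in $\Omega_2$ is
\[
\frac{\pi\beta^2}{n}\Big[\frac{|s|^{2n}}{2n-1}-\frac{|s|^{2n+2}}{2n+1}\Big],
\]
and the region $|s|>1$ follows from $\Omega_2(s)=|s|^2\Omega_2(1/s)$. Let us restrict the integral to $\varepsilon<|s|<1/\varepsilon$. Then $\Omega_1$ contributes only to $C_1$, giving $-8\pi^2\beta^3\ln(1/\varepsilon)$. The contribution of $\Omega_2$ to $C_1$ is $2\pi^2\beta^3+8\pi^2\beta^3\ln(1/\varepsilon)$. The logarithms cancel, as they must when there is no flow of $\theta$ at first order. This is a check on Eq.~(\ref{Cn}), since the cancellation fails without the two self-consistency terms. Together $\Omega_1$ and $\Omega_2$ give
\begin{equation}
C_1^{(0)}=2\pi^2\beta^3,\qquad C_n^{(0)}=\frac{8\pi^2\beta^3}{n^2(n^2-1)}\quad(n\ge2).\label{C0}
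\end{equation}

In the remainder we substitute $u=(t+1)/(t-1)$, that is $4w^2=1+2st+s^2$, and find
\[
\Omega_V=\frac{|s|^2}{2}\int\frac{\rd^2t\;V}{|1+2st+s^2|}.
\]
Since $\beta<1$ and $V=O(|t|^{-3})$, the function $V$ is absolutely integrable and we may integrate over $s$ first. We need the identity
\begin{equation}
\int\frac{\rd^2s\;s^j\bar s^{-k-1}}{|1+2st+s^2|}=(-1)^{j+k+1}\pi\big[P_j(t)Q_k(\bar t)+Q_j(t)P_k(\bar t)\big],\qquad j,k\ge0,\label{leg}
\end{equation}
where $P$ and $Q$ are the Legendre functions.

Equation (\ref{leg}) follows by the monodromy method \cite{df}. The function $f=(1+2st+s^2)^{-1/2}$ obeys $\partial_t[(1-t^2)\partial_tf]+s\partial_s^2(sf)=0$. Integration by parts then shows that the left-hand side satisfies Legendre's equations of degree $j$ in $t$ and of degree $k$ in $\bar t$. Their single-valued solutions are spanned by the bracket in Eq.~(\ref{leg}) and by $P_j(t)P_k(\bar t)$. At large $t$ the region $|s|\sim|t|$ gives a term proportional to $t^j\bar t^{-k-1}$. The region $|s|\sim1/|t|$ reduces to the complex beta integral and gives
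\[
(-1)^{j+k+1}\pi\,\frac{j!\,\Gamma(k+1/2)}{k!\,\Gamma(j+3/2)}\,\frac{(2\bar t)^k}{(2t)^{j+1}} .
\]
This behavior excludes $P_j(t)P_k(\bar t)$ and fixes the coefficient of the bracket. We conclude that
\begin{equation}
C_n=C_n^{(0)}+\frac\pi2\Big[4\beta L_{n-1,n}-2\beta^2L_{n-1,n-1}-\frac12L_{nn}\Big],\qquad
L_{jk}=\int\rd^2t\;V\,(P_j\bar Q_k+Q_j\bar P_k).\label{CL}
\end{equation}

For $n=1$ the factors multiplying $V$ in $L_{00}$, $L_{01}$ and $L_{11}$ are $\lambda$, $\lambda\bar t-1$ and $\lambda|t|^2-t-\bar t$. The region $\ln|u|>\lambda>0$ is a disc with center $\coth\lambda$ and radius $1/\sinh\lambda$. The integrals of $1$, $t$ and $|t|^2$ over it are $\pi\eta$, $-\pi\eta'/2$ and $\pi\eta''/4$, where $\eta=\sinh^{-2}\lambda$. We introduce $V_\pm=V(\lambda)\pm V(-\lambda)$ and
\[
J(\beta)=\int_0^\infty(\sinh2\beta\lambda-2\beta\lambda)\,\eta\,\rd\lambda=2\beta\sum_{k\ge1}\Big[\frac k{k^2-\beta^2}-\frac1k\Big].
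\]
Integration by parts gives
\begin{align}
L_{00}&=-\pi\int_0^\infty V_-\,\lambda\eta'\,\rd\lambda=2\pi(J+\beta J'),\nonumber\\
L_{01}&=\frac\pi2\int_0^\infty V_+\,(\lambda\eta)''\,\rd\lambda=2\pi\beta^2J',\nonumber\\
L_{11}&=-\frac\pi4\int_0^\infty V_-\,[(\lambda\eta)'''+\eta'']\,\rd\lambda=2\pi\beta^2(2\beta+\beta J'-J).\label{L11}
\end{align}
The term $2\beta$ in the last line is the boundary term at $\lambda=0$. Hence
\begin{equation}
C_1=\pi^2\beta^3(1+6\beta^2\Sigma),\qquad\Sigma=\sum_{k\ge1}\frac k{(k^2-\beta^2)^2}\approx4.2464 .\label{C1}
\end{equation}

For $n\ge2$ we first calculate $L_{jk}$ with $U$ in place of $V$. We have $U=|h|^2$, where $h=[(t+1)/(t-1)]^\beta$ is cut along $[-1,1]$. For $k\ge1$ define
\[
A_k=\int_1^\infty hQ_k\,\rd t,\qquad B_k=\int_{-\infty}^{-1}hQ_k\,\rd t,\qquad
M_k=\int_{-1}^1|h|P_k\,\rd t,\qquad H_k(t)=\int_\infty^thQ_k\,\rd t' .
\]
By Stokes' theorem $\int\rd^2t\,UP_j\bar Q_k={\rm Im}\int hP_j\bar H_k\,\rd t$, taken just above the real axis. The large circle drops out after the angular integration, and outside the cut the integrand is real. On the cut $h=|h|e^{-\ri\pi\beta}$, ${\rm Im}\,Q_k=-\pi P_k/2$ and $H_k(-1)=B_k$. The integral is therefore
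\[
-M_jB_k\sin\pi\beta+\frac\pi2\int_{-1}^1\rd t\,|h|P_j\int_{-1}^t\rd t'\,|h|P_k .
\]
The condition $H_k(1)=-A_k$ gives $\pi M_k=2(A_k+B_k)\sin\pi\beta$. Adding the term with $j$ and $k$ interchanged, we arrive at
\begin{equation}
\int\rd^2t\;U\,(P_j\bar Q_k+Q_j\bar P_k)=\frac2\pi\sin^2\!\pi\beta\;(A_jA_k-B_jB_k).\label{LU}
\end{equation}
To obtain $L_{jk}$ one subtracts the Taylor terms of this expression up to order $\beta^2$. At $\beta=0$ we have $A_k=(-1)^{k+1}B_k=1/[k(k+1)]$, so in Eq.~(\ref{CL}) the subtraction exactly cancels $C_n^{(0)}$. Thus
\begin{equation}
C_n=\sin^2\!\pi\beta\;[E_n(A)-E_n(B)],\qquad E_n(X)=4\beta X_{n-1}X_n-2\beta^2X_{n-1}^2-\tfrac12X_n^2\qquad(n\ge2).\label{C2}
\end{equation}

The numbers $A_n$ and $B_n$ are explicit. From $M_1=2\pi\beta^2/\sin\pi\beta$ we get $A_1+B_1=(\pi\beta/\sin\pi\beta)^2$. Comparison of Eqs.~(\ref{L11}) and (\ref{LU}) gives $A_1-B_1=2\beta+4\beta^3\Sigma$. Integrating $(1-t^2)h'=2\beta h$ against $Q_n$, we find $A_2=\beta A_1+1/6$, $B_2=\beta B_1-1/6$ and, for either sequence,
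\[
(n+1)(n+2)X_{n+1}=2\beta(2n+1)X_n+n(n-1)X_{n-1}\qquad(n\ge2).
\]

All $C_n$ are positive. Indeed, the $B_n$ alternate in sign, so $E_n(B)<0$. Heine's formula $Q_n(t)=\int_0^\infty(t+\sqrt{t^2-1}\cosh\alpha)^{-n-1}\rd\alpha$ shows that the sequence $A_n$ is decreasing and log-convex. Hence $\beta<A_2/A_1\le A_n/A_{n-1}<1$, and in this range $E_n(A)>0$.

Collecting Eqs.~(\ref{shift})--(\ref{Cn}), we obtain the RG equations
\begin{equation}
\frac{\rd\mu}{\rd l}=-F(\rho)Y^2,\qquad
\frac{\rd Y}{\rd l}=-2\mu Y+\rho Y^2,\qquad
\frac{\rd\rho}{\rd l}=\Big(\rho^2-\frac12\Big)Y,\qquad
\frac{\rd\ln v_c}{\rd l}=-2Y .\label{rg}
\end{equation}
The omitted terms contain an extra power of $\mu$ or $Y$. The function $F$ is strictly positive and, by Eqs.~(\ref{C1}) and (\ref{C2}), equals
\begin{equation}
F(\rho)=\frac{5+3\Sigma}2+\frac{\sqrt2}{\pi^2}\sum_{n\ge2}C_n\rho^{2n-2}
\approx8.87+4.18\rho^2+2.73\rho^4+1.99\rho^6+1.55\rho^8+\dots\label{F}
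\end{equation}
Since $A_n\sim n^{2\beta-2}$ and $|B_n|<A_n$, the series converges on the whole interval $|\rho|\le1$. We shall need the value $F_*=F(\pm1/\sqrt2)\approx12.06$.

In terms of $\xi=\int Y\rd l$ the equations for $\mu$ and $Y$ become linear. With $m=\mu/Y$ they read
\begin{equation}
\mu'=-FY,\qquad Y'=-2\mu+\rho Y,\qquad\rho'=\rho^2-\tfrac12,\qquad m'=2m^2-\rho m-F .\label{lin}
\end{equation}
The equation for $\rho$ has a repulsive point $\rho=1/\sqrt2$, or $r=3-2\sqrt2$, and an attractive point $\rho=-1/\sqrt2$, or $r=3+2\sqrt2$. We show below that for each initial $\rho$ there is a threshold $m_c>0$ for the initial value of $m$. It corresponds to the critical hopping
\begin{equation}
t_c=\eF\Big[\frac{\theta-1}{(1+\rho)\,m_c}\Big]^{1/2}\quad(\theta>1),\qquad t_c=0\quad(\theta\le1).\label{tc}
\end{equation}
There are three regimes.

(i) {\bf Confined regime.} $t_\perp<t_c$. The hopping flows to zero, and the system is a Luttinger liquid with an exponent $1<\theta_\infty<\theta$.

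(ii) {\bf Coherent regime.} $t_\perp>t_c$ and $v_s/v_c>3-2\sqrt2$. The exponent $\theta$ is driven below one, and the hopping reaches strong coupling at a scale $T_{cross}$.

(iii) {\bf Spin collapse regime.} $t_\perp>t_c$ and $v_s/v_c<3-2\sqrt2\approx0.17$. The spin velocity is driven towards zero at a finite scale, while the hopping is still weak.

Consider first $r>3-2\sqrt2$, when $\rho\to-1/\sqrt2$ exponentially in $\xi$. If $m$ is large enough, it diverges at a finite $\xi$. There $Y$ has a simple zero, $\mu>0$ and $l=\infty$, which is regime (i). If $m$ reaches zero it becomes negative and stays so, because $F>0$. It then tends to the negative root of $2m^2+m/\sqrt2-F_*$, and $Y$ grows exponentially in $\xi$, which is regime (ii).

These two sets of initial values are disjoint open half-lines. A solution between them stays positive and bounded, so it tends to the positive root. There is only one such solution, since that root is repulsive, and it defines $m_c$. Moreover, $m_c$ lies between the extreme values of $(\rho+\sqrt{\rho^2+8F})/4$ along the trajectory. This gives $1.9<m_c<2.7$ whenever $3-2\sqrt2<r\le3+2\sqrt2$.

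At large $\xi$ the solutions of the linear system (\ref{lin}) behave as $e^{\pm\omega_\pm\xi}$, where
\[
\omega_\pm=\tfrac12\Big(\sqrt{8F_*+\tfrac12}\mp\tfrac1{\sqrt2}\Big),\qquad\omega_+\approx4.57,\quad\omega_-\approx5.28 .
\]
For small $\delta=t_\perp/t_c-1$ we therefore have $Y\simeq Y_0(c_1e^{-\omega_-\xi}+c_2\delta\,e^{\omega_+\xi})$, where $Y_0$ is the initial value and $c_{1,2}>0$. For $\delta>0$ the integral $l=\int\rd\xi/Y$ is dominated by the minimum of $Y$, which is of order $Y_0\delta^\nu$ with $\nu=\omega_-/(\omega_++\omega_-)$. This gives
\begin{equation}
\ln\frac{\eF}{T_{cross}}\simeq\frac{\rm const}{(\theta-1)\,\delta^{\nu}},\qquad
\nu=\frac12+\frac1{2\sqrt{1+16F_*}}\approx0.536 .\label{nu}
\end{equation}
For $\delta<0$, evaluating $\mu$ at the zero of $Y$ gives $\theta_\infty-1\propto|\delta|^\nu$. At the transition itself $Y\simeq1/(\omega_-l)$ and $v_c\propto e^{-2\xi}\propto l^{-2/\omega_-}$. Stopping the flow at $l\simeq\ln(\eF/T)$, we find for the velocities and the specific heat
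\begin{equation}
\frac{v_s}{v_c}\to3+2\sqrt2,\qquad
\frac CT=\frac\pi3\Big(\frac1{v_c}+\frac1{v_s}\Big)\propto\Big[\ln\frac{\eF}T\Big]^{2/\omega_-},\qquad\frac2{\omega_-}\approx0.38 .\label{crit}
\end{equation}

The terms omitted from Eq.~(\ref{rg}) give relative corrections which decay exponentially in $\xi$ along the critical trajectory. The exponents in Eqs.~(\ref{nu}) and (\ref{crit}) therefore receive no corrections from higher orders. The departure of $\nu$ from the Kosterlitz value $1/2$ is caused by the term $\rho Y^2$; a quadratic term has the same role in two-dimensional melting \cite{nelson}. Here it comes from spin-charge separation, which the flow generates even if initially $v_s=v_c$.

For $\theta<1$ and $t_\perp\to0$, Eq.~(\ref{rg}) reproduces the familiar law $T_{cross}\propto t_\perp^{1/(1-\theta)}$. At $\theta=1$ the linearity of Eq.~(\ref{lin}) gives $\ln(\eF/T_{cross})\propto\eF^2/t_\perp^2$, a finite scale which Eq.~(\ref{rpa}) misses.

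Now let $r<3-2\sqrt2$. Then $\rho$ increases and reaches $1$, which means $v_s=0$, at a finite $\xi_1$. By linearity $Y$ and $\mu$ remain small up to this point. The Luttinger liquid survives only if $Y$ vanishes first. So $m_c$ is the initial value of the solution which diverges exactly at $\xi_1$, and it is positive because a negative $m$ stays negative. To the order considered, the renormalized $v_s$ vanishes linearly in $t_c-t_\perp$. For small $r$ we have $\xi_1\simeq4r$ and $m_c\simeq1/(2\xi_1)$, whence
\begin{equation}
t_c\simeq2\eF\sqrt{(\theta-1)\,v_s/v_c}.\label{tcs}
\end{equation}
Strong spin-charge separation thus shrinks the region of stability. Our expansion is made at fixed $r$. The precise meaning of regime (iii) is that the running ratio $v_s/v_c$ falls below any prescribed number while the RG is still valid, provided that $|\theta-1|$ and $t_\perp/\eF$ are small enough.

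The sensitivity of slow spinons to hopping is not limited to $\theta\approx1$. For any $0<\theta<1$ the second-order correction to the free energy per chain and unit length is $\delta f=-2t_\perp^2\int\rd\tau\,\rd x\,{\rm Re}\,g_R^2$. At $r\to0$ its temperature-dependent part comes from $x\sim v_c\tau\sim1/k$, where $k=\pi T/v_s$. In this region the charge factor in $g_R^2$ has its $T=0$ form and the spin factor is $\ri k/\sinh kx$. Integrating over $\tau$, subtracting the $T=0$ term and dividing by $f_0=-\pi T^2/6v_s$, we get
\begin{equation}
\frac{\delta f}{f_0}=\frac{6}{\pi r}\,B\Big(\frac12,\theta+\frac12\Big)\frac{t_\perp^2}{\eF^2}\Big(\frac{\kF}k\Big)^{2-2\theta}
\int_0^\infty\frac{\rd x}{x^{2\theta}}\Big(\frac1x-\frac1{\sinh x}\Big),\label{free}
\end{equation}
where $B$ is the beta function. At $\theta\to1$ the integral is $1/[12(1-\theta)]$. Equation (\ref{free}) then coincides with $-\delta v_s/v_s=\int Y\rd l/(4r)$ obtained from Eq.~(\ref{rg}), which is an independent check of the velocity flow.

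The ratio (\ref{free}) reaches one at $k_s\sim\kF(t_\perp^2/r\eF^2)^{1/(2-2\theta)}$. This should be compared with the shift $\delta\kF$ of the Fermi surface predicted by Eq.~(\ref{rpa}) for $t_\perp({\bf k})\sim t_\perp$. Integrating Eq.~(\ref{g0}) over $\tau$ shows that $v_cq\,(\kF/q)^\theta|G_0(0,q)|$ is at most of order $r^{\theta-1/2}$ for $\theta<1/2$, and of order one for $\theta>1/2$. Up to a logarithm at $\theta=1/2$, it follows that
\[
k_s/\delta\kF\gtrsim(v_c/v_s)^{\min(\theta,1/2)/(1-\theta)}\gg1 .
\]
The spin sector is therefore strongly modified well before the scale of the quasiparticle pole is reached. For $v_s\ll v_c$ a residue calculated from the unperturbed $G_0$, as in Ref.~\cite{tsvelik}, is not controlled by large $D$.

We close with the limits of the calculation. A different short-distance cutoff shifts the initial $\theta$ by an amount of order $Y$. The $\theta$ in Eqs.~(\ref{tc}) and (\ref{tcs}) is therefore the value matched to our cutoff. Such a shift is a linear change of variables in Eq.~(\ref{lin}), so the exponents and the ratios $3\mp2\sqrt2$ are universal. We have not solved the strong-coupling problem. The identification of regime (ii) with a Fermi liquid rests on Refs.~\cite{arrigoni,ggs,biermann}, and the state which follows the collapse of $v_s$ remains to be found. Finally, on an unfrustrated lattice two-particle processes \cite{boies,yak} are expected to order the system first. The transition described here belongs to the normal state which is left when that order is suppressed.

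\begin{thebibliography}{99}
\bibitem{schwartz} A. Schwartz, M. Dressel, G. Gr\"uner, V. Vescoli, L. Degiorgi and T. Giamarchi, Phys. Rev. B {\bf 58}, 1261 (1998).
\bibitem{clarke} D. G. Clarke, S. P. Strong and P. W. Anderson, Phys. Rev. Lett. {\bf 72}, 3218 (1994).
\bibitem{wen} X. G. Wen, Phys. Rev. B {\bf 42}, 6623 (1990).
\bibitem{boies} D. Boies, C. Bourbonnais and A.-M. S. Tremblay, Phys. Rev. Lett. {\bf 74}, 968 (1995).
\bibitem{tsvelik} A. M. Tsvelik, cond-mat/9607209.
\bibitem{arrigoni} E. Arrigoni, Phys. Rev. Lett. {\bf 83}, 128 (1999); Phys. Rev. B {\bf 61}, 7909 (2000).
\bibitem{ggs} A. Georges, T. Giamarchi and N. Sandler, Phys. Rev. B {\bf 61}, 16393 (2000).
\bibitem{biermann} S. Biermann, A. Georges, A. Lichtenstein and T. Giamarchi, Phys. Rev. Lett. {\bf 87}, 276405 (2001).
\bibitem{ledowski} S. Ledowski and P. Kopietz, cond-mat/0703540.
\bibitem{kost} J. M. Kosterlitz, J. Phys. C {\bf 7}, 1046 (1974).
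\bibitem{caz} M. A. Cazalilla, F. Sols and F. Guinea, Phys. Rev. Lett. {\bf 97}, 076401 (2006).
\bibitem{yak} V. M. Yakovenko, JETP Lett. {\bf 56}, 510 (1992); A. A. Nersesyan, A. Luther and F. V. Kusmartsev, Phys. Lett. A {\bf 176}, 363 (1993).
\bibitem{rmp} A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, Rev. Mod. Phys. {\bf 68}, 13 (1996).
\bibitem{df} Vl. S. Dotsenko and V. A. Fateev, Nucl. Phys. B {\bf 240}, 312 (1984); {\bf 251}, 691 (1985).
\bibitem{nelson} D. R. Nelson and B. I. Halperin, Phys. Rev. B {\bf 19}, 2457 (1979); A. P. Young, Phys. Rev. B {\bf 19}, 1855 (1979).
\end{thebibliography}

\end{document}
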